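# Hitting times in sparse random graphs follow Landau's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ottolini and Steinerberger showed that in $G(n,p)$ with $p$ fixed, the expected hitting times of a vertex are of order $n$ but take only two values up to $o(1)$. We determine the limit law, at the same additive precision, on the giant component of $G(n,d/n)$ for every fixed $d>1$. A typical hitting time exceeds its stationary average by $(\log n)/h$, where $h$ is the entropy of the walk. The remainder has order one and is the sum of two local terms and an independent, totally skewed 1-stable variable. We also give an explicit formula for all $np\ge\log n$, and prove that concentration within the relaxation time holds for every finite reversible chain.

## 1. Introduction

Let $\mathcal C$ be the largest component of $G=G(n,p)$, with $m$ edges and stationary law $\pi(v)=\deg(v)/2m$. Let $H_{wv}$ be the expected time for simple random walk from $w$ to reach $v$. Put
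$$d=np,\qquad H_{\pi v}=\sum_w\pi(w)H_{wv},\qquad Z_{wv}=H_{wv}-H_{\pi v}.$$
By reversibility, $Z_{wv}=Z_{vw}$.

### Previous results

For mean degree at least logarithmic, first-order asymptotics were obtained in [16, 17, 21], and a central limit theorem for $H_{\pi v}$ in [15]. Ottolini and Steinerberger [19] discovered a much finer phenomenon. For fixed $p$, with high probability, all $w\ne v$ satisfy
$$H_{wv}=\frac{2m}{\deg v}-1+\frac1p\mathbf 1_{w\not\sim v}+o(1).\tag{1.1}$$
They suggested an extension to vanishing $p$, with more than two values as the diameter grows.

The best extension I know is that of Granet, Joos and Schrodt [7], for $p\ge n^{-1+1/k}\log n$ with $k$ fixed. It expresses $H_{wv}$ up to $o(1)$ through transition probabilities over boundedly many steps, and so concerns graphs of bounded diameter. For fixed $d$, the results I know concern the leading scale $n$ [1, 13].

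### New results

Let $T$ be a Poisson($d$) Galton–Watson tree with root $o$. Let $\mathcal I$ be the event that it is infinite, and $q=\mathbb P(\mathcal I^c)$. On $\mathcal I$, consider simple random walk from $o$ and define:

- $\tau_j$, its expected total time in generations $0,\dots,j$;
- $\nu(x)$, the probability that it eventually stays in the subtree $T_x$ rooted at $x$;
- $\mathcal H_j=-\sum_{|x|=j}\nu(x)\log\nu(x)$.

Off $\mathcal I$, set all three to zero. Let $r=\lceil(\log\log n)^4\rceil$. Let $B(v)$ be the rooted graph formed by the edges with an endpoint at distance less than $r$ from $v$.

The *Landau law* is the totally skewed 1-stable law with Lévy measure $s^{-2}ds$ on $(0,\infty)$:
$$\mathbb Ee^{i\theta\Lambda}=\exp\left(-\tfrac\pi2|\theta|-i\theta\log|\theta|\right).$$

**Theorem 1.** *Fix $d>1$. There are constants $h>0$ and $\kappa$ with the following properties.*

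*(a) The limit $\xi=\lim_j(\tau_j-\mathcal H_j/h)$ exists almost surely and in $L^2$.*

*(b) Put $\xi_n(v)=\mathbb E[\xi\mid B(o)\cong B(v)]$, or $0$ if $B(v)$ is not a tree. For fixed $L$, let $v_1,\dots,v_L$ be independent uniform vertices of $\mathcal C$, and define $\Lambda^{(n)}_{ab}$ by*
$$H_{v_av_b}=H_{\pi v_b}+\frac{\log n}{h}+\kappa+\xi_n(v_a)+\xi_n(v_b)-\frac{\Lambda^{(n)}_{ab}}h .$$
*Then the variables $\xi_n(v_a)$, $a\le L$, and $\Lambda^{(n)}_{ab}$, $a<b$, converge jointly in law to independent variables. The former have the law of $\xi$ given $\mathcal I$. The latter have the Landau law.*

The constant $h=\lim\mathcal H_j/\tau_j$ is the entropy per unit time, that is, the speed times the dimension of harmonic measure [18]. Thus $(\log n)/h$ is the cutoff time of Berestycki, Lubetzky, Peres and Sly [5]. We do not use this interpretation.

Two consequences are immediate.

* **The histogram converges.** For a uniform target $v$, the empirical law over $w$ of
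$$H_{wv}-H_{\pi v}-h^{-1}\log n-\kappa-\xi_n(v)$$
converges weakly in probability to the law of $\xi-\Lambda/h$ given $\mathcal I$, with $\Lambda$ independent of $T$. Take $L=3$ and compute a second moment. This continuous law replaces the two values in (1.1).
* **Transfer resistances are Cauchy.** The combination $H_{v_1v_3}-H_{v_2v_3}-H_{v_1v_4}+H_{v_2v_4}$ converges to the centred Cauchy law of scale $2\pi/h$. Up to sign, it is $2m$ times the voltage between $v_1$ and $v_2$ when a unit current flows from $v_3$ to $v_4$.

From the connectivity threshold upward, the discrete picture of [19] survives. The values are indexed by the number of shortest paths.

**Theorem 2.** *Suppose $\log n\le d\le n$. Let $k$ be a nearest integer to $\log n/\log d$, and put $\lambda=d^k/n$. For fixed vertices $w\ne v$, let $Q$ be the number of paths of length $k$ between them. Then*
$$H_{wv}=H_{\pi v}+k+1-\frac Q\lambda+o_{\mathbb P}(1).$$
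*If $\lambda$ has a finite positive limit, $Q$ is asymptotically Poisson with that mean.*

Finally, the concentration itself needs no randomness.

**Theorem 3.** *Consider a finite irreducible reversible chain with stationary law $\pi$ and spectral gap $1/t_{\rm rel}$. Let $H(w)$ be the expected hitting time of a nonempty set, and let $M$ be a $\pi$-median of $H$. For $s>0$,*
$$\pi(H\le M-s)\le \frac{2t_{\rm rel}}s,\qquad \pi(H>M+s)\le2^{-s/(4t_{\rm rel})}.$$

By (1.1) with small $p$, the order $1/s$ cannot be improved.

Theorems 1 and 2 concern typical pairs and are centred at $H_{\pi v}$. I do not determine the limit law for $1\ll d<\log n$.

**Method.** Section 4 shows that a Green function of $G$ is approximately compound Poisson. The tool is a coupling that adds one random-walk path to the graph, in the spirit of the size-bias characterization of infinite divisibility [3]. Sections 5 and 6 compute the Lévy measure by a spectral renewal argument in the tradition of [14].

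**Results used.** Besides textbook facts, we use the following. Function spaces are over $[0,1]$.

**(F1)** For fixed $d>1$, $|\mathcal C|/n\to1-q$ in probability and $2m=d(1-q^2)n+O_{\mathbb P}(\sqrt n)$ [20]. Also $t_{\rm rel}=O(\log^2n)$ with high probability [4, 6].

**(F2)** For $d\ge\log n$, with high probability all edges lie in $\mathcal C$, and all nontrivial eigenvalues of the walk on $\mathcal C$ have modulus at most $C/\sqrt d$ [10].

**(F3)** Suppose operators $P_\epsilon$ on $C^1$ satisfy, for some $\beta<1$ and uniformly in $\epsilon$,
$$\|P_\epsilon^jf\|_\infty\le C\|f\|_\infty,\qquad \|P_\epsilon^jf\|_{C^1}\le C\beta^j\|f\|_{C^1}+C\|f\|_\infty .$$
Then their essential spectral radii are at most $\beta$ [9]. Suppose also that $\|P_\epsilon-P_0\|_{C^1\to C^0}\to0$, and that the spectrum of $P_0$ on the unit circle is the algebraically simple eigenvalue $1$. Then, uniformly for small $\epsilon$, $P_\epsilon^j$ is a rank-one operator plus one of exponentially small norm [11].

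## 2. Proof of Theorem 3

We use the truncation familiar from weak-type bounds for elliptic Green functions [8]. For $0\le a<b$, let $f=\min\{(H-a)_+,b-a\}$. This function vanishes on the target, and $(I-P)H=1$ elsewhere. Since $f$ is a nondecreasing 1-Lipschitz function of $H$, the Dirichlet form satisfies
$$\mathcal E(f,f)\le\mathcal E(H,f)=\pi(f)\le(b-a)\,\pi(H>a).$$
Also $\operatorname{Var}_\pi f\ge(b-a)^2\pi(H\le a)\pi(H\ge b)$. The Poincaré inequality gives
$$\pi(H\le a)\,\pi(H\ge b)\le\frac{t_{\rm rel}}{b-a}\,\pi(H>a).$$
Taking $b=M$ proves the first bound. For $a\ge M$ we get $\pi(H\ge a+4t_{\rm rel})\le\frac12\pi(H>a)$, and iteration proves the second. ∎

## 3. Killed walks

### 3.1 Parameters

We treat two regimes together:
$$\text{(S) } d>1\text{ fixed};\qquad\text{(D) }\log n\le d\le\exp\big((\log n)^{2/3}\big).$$
Set
$$\epsilon=(\log n)^{-10},\quad\rho=1+\epsilon,\quad K=d\log n,\quad\bar d=d(1-q^2),\quad N=n\bar d,$$
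$$r_0=\lceil(\log\log n)^2\rceil,\qquad R=2r.$$
Throughout, $n$ is large. Constants $C,c>0$ and $\beta<1$ may change from line to line, and in (S) may depend on $d$.

A number is *negligible* if it is $O(K^{-a})$ for every $a$. A random variable is negligible if it is bounded by a negligible number outside an event of negligible probability. The numbers $n^{-c}$, $d^{-cr_0}$ and $K^{Cr_0}d^{-cr}$ are negligible, as is $q$ in (D). Also $K^{Cr}=n^{o(1)}$.

The *killed walk* dies with probability $\epsilon/\rho$ before each step. Write $X_\zeta$ for its place of death. Give a walk $x_0,\dots,x_t$ the weight $\prod_{i=0}^t(\rho\deg x_i)^{-1}$, and let $g(x,y)$ be the total weight of walks from $x$ to $y$. At an isolated vertex, let the walk stay put and set $g=0$. Then $g$ is symmetric, and for non-isolated $x$,
$$P_x(X_\zeta=y)=\epsilon\deg(y)g(x,y),\qquad\sum_yg(x,y)\le1/\epsilon.\tag{3.1}$$
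Since $g(x,y)=P_x(\text{hit }y)g(y,y)$, we also have
$$P_x(\text{hit }y)\le\rho\epsilon^{-1}\deg(y)\,P_y(\text{hit }x).\tag{3.2}$$
On $G$, put $W_{wv}=Ng(w,v)$.

**Lemma 4.** *For fixed $w\ne v$, on the event $w,v\in\mathcal C$ we have $Z_{wv}=\epsilon^{-1}-W_{wv}+o_{\mathbb P}(1)$.*

*Proof.* Let $\mathcal G_\epsilon=\int_0^\infty e^{-\epsilon t}(e^{t(P-I)}-\mathbf 1\pi)\,dt$. By the fundamental-matrix formula [2, Chapter 2] and the definition of $g$,
$$\mathcal G_0(w,v)=-\pi(v)Z_{wv},\qquad\mathcal G_\epsilon(w,v)=\pi(v)\big(2m\,g(w,v)-\epsilon^{-1}\big).$$
By (F1) and (F2), with high probability both have $\ell^\infty$ operator norm at most $\int_0^\infty\min(2,2me^{-t/t_{\rm rel}})dt=O(\log^3n)$. Since $\mathcal G_0-\mathcal G_\epsilon=\epsilon\mathcal G_0\mathcal G_\epsilon$,
$$\sum_v\pi(v)\left|2m\,g(w,v)-\epsilon^{-1}+Z_{wv}\right|=O(\epsilon\log^6n).$$
All but $o_{\mathbb P}(n)$ vertices of $\mathcal C$ have $\pi(v)\ge c/n$. Moreover $2m/N=1+o_{\mathbb P}(\epsilon)$, and $2m\,g(w,v)=O_{\mathbb P}(1/\epsilon)$ by (3.1). Exchangeability finishes the proof. ∎

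### 3.2 A transfer operator

The following definitions also make sense for $\epsilon=0$. When both versions occur, a superscript $0$ marks the one without killing.

For a rooted tree with root degree $D$, attach a pendant edge to the root. Let $U$ be the probability that the walk from the root reaches the new vertex. First-step analysis gives
$$U=\frac1{\rho+S},\qquad S=\sum_{i=1}^D(\rho-U_i),$$
where the $U_i$ belong to the subtrees of the children. Thus $S^0$ is the effective conductance to infinity.

More generally, attach a pendant edge at $y\in T$. Let $a_y$ and $u_y$ be the probabilities of reaching the new vertex from $o$ and from $y$, respectively.

By the Poisson (Mecke) formula, a sum over the children of a vertex has the same mean as $d$ times the term for one added child with an independent subtree. Iterating,
$$\mathbb E\sum_{|x|=j}F(T,x)=d^j\,\mathbb EF(T^{(j)},x_j).\tag{3.3}$$
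Here $T^{(j)}$ is a *spine* $x_0,\dots,x_j$ with an independent copy of $T$ attached at each vertex. Write $D_i,S_i$ for the variables of these copies. On the spine, $a_{x_j}=u_0\cdots u_j$ and $u_{x_j}=u_j$, where
$$u_0=\frac1{\rho+S_0},\qquad u_i=\phi_{S_i}(u_{i-1}),\qquad\phi_s(u)=\frac1{2\rho+s-u}.$$
For $u\in[0,1]$ define, with $0/0=0$,
$$\mathcal L_zf(u)=d\,\mathbb E\big[\phi_S(u)^zf(\phi_S(u))\big],\qquad\mathsf e(u)=\mathbb E\frac{1-U}{1-uU}.$$
Since $\phi_s'=\phi_s^2$,
$$(\mathcal L_z^jf)'=\mathcal L_{z+2}^jf'+z\sum_{i<j}\mathcal L_{z+2}^i\mathcal L_{z+1}\mathcal L_z^{j-1-i}f.\tag{3.4}$$

The ratio $(1-U)/(1-uU)$ is the probability that the walk ends in the tree, if it returns with probability $u$ after each exit along the pendant edge. Such a walk either dies at the root or ends in the subtree of a child. The second possibility contributes $\mathcal L_1\mathsf e$, and the first has probability at least $\epsilon/\rho$. Hence
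$$\mathcal L_1^0\mathsf e^0=\mathsf e^0,\qquad\text{and for }\epsilon>0,\quad\epsilon/\rho\le\mathsf e\le1,\quad\mathcal L_1\mathsf e\le\mathsf e/\rho.\tag{3.5}$$

If $B$ consists of generations $0,\dots,i$ of $T$ and $j\ge i$, define a measure by
$$\alpha_B^j(f)=d\,\mathbb E\Big[\sum_{|y|=j}a_yf(u_y)\Bigm|B\Big].$$
The Mecke formula gives
$$\alpha_B^{j+1}(f)=\alpha_B^j(\mathcal L_1f),\qquad\alpha_B^j(\mathsf e)=\begin{cases}\mathbb P(|X_\zeta|>j\mid B),&\epsilon>0,\\ \mathbb P(\mathcal I\mid B),&\epsilon=0.\end{cases}\tag{3.6}$$

**Lemma 5.** *In (S), take $\epsilon=0$. Then $\mathbb E[S^{-a};\mathcal I]<\infty$ for all $a>0$, and*
$$\|\mathcal L_1^j1\|_\infty\le C,\qquad\|\mathcal L_2^j1\|_\infty\le C\beta^j.$$
*There is a positive measure $\mu$ with $\|\mathcal L_1^jf-\mu(f)\mathsf e\|_{C^1}\le C\beta^j\|f\|_{C^1}$. If $\operatorname{Re}z\ge1$ and $z\ne1$, the spectral radius of $\mathcal L_z$ on $C^1$ is less than $1$.*

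*Proof.* Given $\mathcal I$, the tree contains, after an initial path of geometric length, a binary tree whose edges are subdivided into paths of independent geometric lengths. Thomson's principle for the equally splitting flow, together with Minkowski's inequality, bounds all moments of $1/S$. In particular $\mathsf e$ is strictly positive and belongs to $C^1$.

For real $\sigma>1$, we have $\mathcal L_\sigma\mathsf e<\mathcal L_1\mathsf e=\mathsf e$ everywhere. By compactness $\mathcal L_\sigma\mathsf e\le\beta\mathsf e$, with $\beta$ depending on $\sigma$. This proves the two sup-norm bounds. By (3.4), the inequalities in (F3) hold for each $z$ with $\operatorname{Re}z\ge1$. It remains to find the eigenvalues of modulus one. There are none if $\operatorname{Re}z>1$.

Suppose $\mathcal L_{1+it}f=\omega f$, where $|\omega|=1$ and $f\ne0$. Put $F=f/\mathsf e$. Then $\omega F(u)$ is an average of the numbers $\phi_s(u)^{it}F(\phi_s(u))$. If $u$ maximizes $|F|$, all these numbers equal $\omega F(u)$, for $s$ in the support of $S$.

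The iterates of $\phi_s$ converge to its fixed point $u^*_s$. So $u_s^*$ maximizes $|F|$, and $(u_s^*)^{it}=\omega$. The support of $S$ contains $0$, and $u_0^*=1$. Thus $\omega=1$. The support also contains arbitrarily small positive numbers, because $T$ may begin with a long path. For these, $u_s^*<1$ and $u_s^*\to1$ as $s\to0$. This forces $t=0$.

Finally, such an $f$ cannot vanish at $1$, so the eigenspace is spanned by $\mathsf e$. Power-boundedness excludes a Jordan block. The limiting functional $\mu$ is positive because $\mathcal L_1$ is. ∎

**Lemma 6.** *In both regimes, take $\epsilon=(\log n)^{-10}$ and let $w_x=P_x(\text{hit }o)$ on $T$.*

*(a) $\mathbb E\sum_{|x|=j}\deg(x)w_x^2\le Cd^{2-cj}$.*

*(b) In the norm $C^1\to C^0$, $\mathcal L_1^r$ is within negligible distance of a rank-one operator.*

*Proof.* For $j\ge1$, reading the spine backwards bounds the left side of (a) by $d(d+1)\|\mathcal L_2^{j-1}1\|_\infty$.

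*Regime (S).* Killing decreases all the $u_i$. So the sup-norm bounds of Lemma 5, part (a), and the inequalities in (F3) hold uniformly in $\epsilon\ge0$. The Dirichlet principle with test function $w^0$ gives $0\le S-S^0\le\epsilon\sum_x\deg(x)(w_x^0)^2$. Therefore
$$\mathbb E(S-S^0)\le C\epsilon.\tag{3.7}$$
It follows that $\|\mathcal L_1-\mathcal L_1^0\|_{C^1\to C^0}\le C\epsilon$, and (F3) gives (b).

*Regime (D).* By Rayleigh monotonicity in $d$, $\mathbb E(1-U)\ge c$. Since $S$ is compound Poisson with bounded jumps, $\mathbb P(S<cd)\le e^{-cd}$. Thus $\mathbb EU=O(1/d)$, $\mathbb ES=\rho d+O(1)$ and $\operatorname{Var}S=O(d)$. Taylor expansion gives
$$\mathbb E(S+x)^{-i}=(\rho d)^{-i}(1+O(1/d)),\qquad i=1,2,\quad\epsilon\le x\le3.\tag{3.8}$$
So $\mathcal L_21\le C/d$, proving (a).

Put $\varphi_j=\mathcal L_1^j1$ and $f_j=\mathcal L_1^jf/\varphi_j$. Suppose inductively that $0\le(\log\varphi_j)'\le1$. Write $\phi=\phi_S(u)$, and let $\widetilde{\mathbb E}$ be expectation tilted by $\phi\varphi_j(\phi)$. The logarithmic $u$-derivative of this weight lies in $[0,2\phi]$, and $\widetilde{\mathbb E}\phi\le C/d$ by (3.8). This continues the induction.

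Differentiating $f_{j+1}=\widetilde{\mathbb E}f_j(\phi)$ now gives $\|f_{j+1}'\|_\infty\le(C/d)\|f_j'\|_\infty$. Since $\varphi_r\le\rho/\epsilon$ by (3.5), the operator $f\mapsto f_r(0)\varphi_r$ proves (b). ∎

## 4. The Green function is approximately compound Poisson

Take independent trees $T,T'$ with roots $o,o'$, and put $B=B(o)$, $B'=B(o')$. Join $y\in T$ to $y'\in T'$ by a spine with $l\ge0$ interior vertices, each carrying an independent tree. Multiplying hitting probabilities shows that the joined tree has
$$g(o,o')=a_ya_{y'}\Gamma_l(u_y,u_{y'}),\qquad\Gamma_l(u,u')=\frac{u_1\cdots u_l}{1-u_lu'},$$
where the recursion starts from $u_0=u$. By reversal of the spine, the law of $\Gamma_l$ is symmetric in $u,u'$. With $J(u,u')=(1-uu')^{-1}$,
$$d^l\,\mathbb E\Gamma_l(u,u')^z=\mathcal L_z^l[J(\cdot,u')^z](u).$$

For $j=2i+l+1$ with $i\ge r$, define a measure $\Pi^j=\Pi^j_{B,B'}$ on $(0,\infty)$ by
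$$\int F\,d\Pi^j=\frac{d^{l+1}}n\,\mathbb E\Big[\sum_{|y|=|y'|=i}F\big(Na_ya_{y'}\Gamma_l(u_y,u_{y'})\big)\Bigm|B,B'\Big].\tag{4.1}$$
By (3.3), for any bounded $\psi$,
$$\mathbb E\Big[\psi(B,B')\int F\,d\Pi^j\Big]=\frac1n\mathbb E\sum_{x\in T,\,|x|=j}\psi(B(o),B(x))\,F(Ng(o,x)).\tag{4.2}$$
In particular, $\Pi^j$ does not depend on the choice of $i$. Put $\Pi=\sum_{j>2r}\Pi^j$. Then $\mathbb E\int s\,d\Pi\le\bar d/\epsilon\le K^{10}$.

Fix distinct vertices $v_1,\dots,v_L$ of $G$. Let $\mathcal D$ be the event that their balls $B(v_a)$ are disjoint trees. On $\mathcal D$, let $\mathbf B$ be the list of their isomorphism types; conditioning on $\mathbf B$ includes conditioning on $\mathcal D$.

The usual exploration couples these balls with independent Galton–Watson balls, with error $n^{-1+o(1)}$. We regard conditional expectations given $\mathbf B$ as functions of $\mathbf B$, set to zero where undefined, and measure their errors under the Galton–Watson law.

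Write $W_{ab}=W_{v_av_b}$ and $W=W_{12}$, and take $B,B'$ to be the first two balls. For a self-avoiding path $\gamma$ from $v_1$ to $v_2$, let $\omega(\gamma)$ be the total weight of walks with chronological loop erasure $\gamma$. For a set $\Sigma$ of integers exceeding $2r$, put
$$W^\Sigma=N\sum_{|\gamma|\in\Sigma}\omega(\gamma).$$
On $\mathcal D$, taking all such integers gives $W$. Let $Y$ be a product of factors $e^{i\theta_{ab}W_{ab}}$ over the pairs other than $\{1,2\}$, with fixed real $\theta_{ab}$. Set $\eta=K^{-11}$ and $\Phi(z)=\mathbb E[e^{-zW}Y\mid\mathbf B]$.

**Proposition 7.** *Uniformly in $\Sigma$ and in bounded $z$ with $\operatorname{Re}z=\eta$,*
$$\mathbb E[W^\Sigma e^{-zW}Y\mid\mathbf B]=\Phi(z)\sum_{j\in\Sigma}\int se^{-zs}\,\Pi^j(ds)$$
*up to an error with negligible $L^1$ norm.*

*Proof.* **Step 1: size biasing.** Under a new law $\widehat{\mathbb P}$, sample $G$ and run a killed walk from $v_1$. Redefine $v_2=X_\zeta$, and let $\gamma$ be the loop erasure. Given $G$, the probability of $\gamma$ is $\epsilon\deg(v_2)\omega(\gamma)$.

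Let $\psi$ be a function of $\mathbf B$ with $|\psi|\le1$, set to zero off $\mathcal D$. Exchangeability gives
$$\mathbb E[\psi W^\Sigma e^{-zW}Y]=\frac N{(n-L+1)\epsilon}\,\widehat{\mathbb E}\Big[\frac{\psi\,\mathbf 1_{|\gamma|\in\Sigma}}{\deg v_2}\,e^{-zW}Y\Big].\tag{4.3}$$
The prefactor is $K^{O(1)}$, so events of negligible $\widehat{\mathbb P}$-probability may be discarded.

To *expose* a vertex is to reveal all its edges. Expose vertices as the walk visits them. Then expose all vertices within distance $r_0$ of the trajectory, and the set $\Omega_0$ of vertices at distance less than $r$ from some $v_a$. Let $\Omega$ be the exposed set, and let $\mathsf F$ be the graph of edges meeting $\Omega$.

Except with probability $O(n^{-1/2})$, we have $\zeta\le K/\epsilon$ and all degrees are at most $K$. Then $\mathsf F$ has $n^{o(1)}$ vertices. When $t$ vertices have been seen, the next exposure differs from Poisson branching with probability $O(d(d+t)/n)$. So, except with probability $n^{-1/3}$, the whole exploration agrees with the same experiment on independent Galton–Watson trees rooted at $v_1,v_3,\dots,v_L$. In particular, $\mathsf F$ is a forest.

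**Step 2: deep returns are rare.** On $T$, the probability that the killed walk visits some vertex and later its ancestor $j$ generations above is at most $K^{O(1)}d^{-cj}$.

Indeed, the walk visits at most $\rho/\epsilon$ vertices on average. At its first visit to $y$, the subtree $T_y$ is fresh. By (3.2), the probability of then reaching depth $j$ in $T_y$ and returning to $y$ is at most $\rho\epsilon^{-1}\mathbb E\sum_{|x|=j}\deg(x)w_x^2$. Now use Lemma 6(a). We draw two consequences.

First, outside a negligible event,
$$\delta:=\max_a\max_{y\notin\Omega_0}P_{v_a}(\text{hit }y)\le d^{-cr}.\tag{4.4}$$
To see this, let $\operatorname{ret}(v)$ be the probability that a killed walk on $G$ from $v$ reaches distance $r$ and returns. For fixed $v$, the coupling gives $\mathbb E\operatorname{ret}(v)\le d^{-cr}$. For $v_2=X_\zeta$, averaging over $v_1$ and using (3.1) loses at most a factor $K$ on the event that degrees are at most $K$. Finally, (3.2) gives $\delta^2\le\rho K\epsilon^{-1}\max_a\operatorname{ret}(v_a)$. Markov's inequality proves (4.4).

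Second, let $s_0/N$ be the total weight of walks that have loop erasure $\gamma$ and stay within distance $r_0$ of $\gamma$. The exploration determines $s_0$. Given $G$ and $\gamma$, the walk strays farther with probability $1-s_0/(N\omega(\gamma))$. On a tree, straying forces a deep return. Hence
$$1-\frac{s_0}{N\omega(\gamma)}\quad\text{is negligible}.\tag{4.5}$$
The same holds on $T$, where $\omega(\gamma)=g(o,X_\zeta)$.

**Step 3: removing the path.** Work on $\mathcal D$. Form $\widetilde G$ by independently resampling all pairs that meet $\Omega\setminus\Omega_0$ and avoid $\Omega_0$. Given the exploration, $\widetilde G$ has exactly the law of $G(n,p)$ conditioned on the labelled balls. Use tildes for its quantities. We claim that
$$\frac{W-\widetilde W-s_0}{1+s_0}\quad\text{and}\quad W_{ab}-\widetilde W_{ab}\quad(\{a,b\}\ne\{1,2\})\quad\text{are negligible}.\tag{4.6}$$

Let $\widetilde{\mathsf F}$ consist of the edges of $\widetilde G$ meeting $\Omega$. Let $\mathcal A$ consist of $\Omega$ and the vertices of $\mathsf F\cup\widetilde{\mathsf F}$. Let $\Delta\subset\mathcal A\setminus\Omega_0$ be the set of endpoints of changed edges.

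Outside a negligible event, $|\mathcal A|=n^{o(1)}$ and $|\Delta|\le K^{r_0+O(1)}$. Moreover, the resampled edges lead to distinct, previously unseen vertices. So the $v_a$ lie in distinct components of $\widetilde{\mathsf F}$. Given the exploration and $\widetilde{\mathsf F}$, the common graph $G^\circ=G-\Omega$ is still an Erdős–Rényi graph.

Call a walk in $G^\circ$ a *bridge* if it joins two distinct vertices of $\mathcal A$ and its interior avoids $\mathcal A$. Let $\mathsf b(x,y)$ be the total weight of bridges from $x$ to $y$, omitting the two endpoint factors. This matrix is the same in both graphs.

For $x\ne y$ in $G^\circ$, we have $\mathsf b(x,y)\le\rho^2\deg^\circ(x)\deg^\circ(y)g^\circ(x,y)$. By (3.1), the right side sums over $y$ to at most $\rho^2\deg^\circ(x)/\epsilon$. By exchangeability in $G^\circ$,
$$\mathbb E[\mathsf b(x,y)\mid\text{exploration},\widetilde{\mathsf F}]\le K^{O(1)}/n.\tag{4.7}$$

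Let $g_1$ be the total weight of walks containing no bridge, as a matrix on $\mathcal A$. Splitting at the first and last bridges gives
$$g=g_1+g_1\mathsf bg_1+g_1\mathsf bg\mathsf bg_1.\tag{4.8}$$
The same holds with tildes. By (4.7), $\sum_{x,y}\mathsf b(x,y)\le n^{-3/4}$ outside a negligible event. So $N$ times the last term is negligible.

To compare the middle terms, we need a bound on $g_1$ that does not depend on $G^\circ$. The closed excursions outside $\mathcal A$ from a vertex $x$ have total interior weight at most $\deg^\circ(x)$. Thus $g_1^{-1}$ is obtained from $\rho\operatorname{Deg}_{\mathsf F}-\operatorname{Adj}_{\mathsf F}$ by adding a nonnegative diagonal matrix. Consequently $g_1\le g_{\mathsf F}$, apart from diagonal entries at isolated vertices of $\mathsf F$. Both $g_1$ and $\tilde g_1$ are therefore bounded entrywise by
$$\bar g=g_{\mathsf F}+g_{\widetilde{\mathsf F}}+\epsilon^{-1}I,$$
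whose row sums are at most $3/\epsilon$.

Walks avoiding $\Delta$ have equal weights in the two graphs. Splitting the others at their first visit to $\Delta$ gives
$$|g_1-\tilde g_1|(v_a,x)\le\delta\sum_{y\in\Delta}\bar g(y,x).$$
It follows that
$$N|g_1\mathsf bg_1-\tilde g_1\mathsf b\tilde g_1|(v_a,v_b)\le\delta\cdot N\sum_{y\in\Delta}\big[(\bar g\mathsf b\bar g)(y,v_b)+(\bar g\mathsf b\bar g)(v_a,y)\big].$$
By (4.7), the factor after $\delta$ has conditional mean at most $K^{r_0+O(1)}$. By (4.4) and Markov's inequality, the product is negligible.

It remains to consider the first term of (4.8). For distinct $a,b$, we have $\tilde g_1(v_a,v_b)=0$, and $g_1(v_a,v_b)=0$ unless $\{a,b\}=\{1,2\}$. Since $\mathsf F$ is a forest, every bridgeless walk from $v_1$ to $v_2$ has loop erasure $\gamma$. Hence $s_0\le Ng_1(v_1,v_2)\le N\omega(\gamma)$, and (4.5) proves (4.6).

**Step 4: conclusion.** Since $\operatorname{Re}z=\eta$, a negligible relative error in $s\ge0$ changes $e^{-zs}$ negligibly. By (4.6), we may replace $e^{-zW}Y$ in (4.3) by $e^{-zs_0}e^{-z\widetilde W}\widetilde Y$. Averaging over $\widetilde G$ given the exploration turns this into $e^{-zs_0}\Phi(z)$.

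Transfer the exploration to the trees, and use (4.5) to replace $s_0$ by $Ng(o,X_\zeta)$. By (3.1) and (4.2), the result is the Galton–Watson expectation of
$$\psi\,\Phi(z)\sum_{j\in\Sigma}\int se^{-zs}\,\Pi^j(ds),$$
up to a negligible error. On the left of (4.3), the integrand is bounded by $1/\eta$, so there too we may use the Galton–Watson law of $\mathbf B$. Take the supremum over $\psi$. ∎

**Corollary 8.** *If $\int\min(1,s^2)\,d\Pi=O_{\mathbb P}(1)$, then for fixed real $\theta_{ab}$,*
$$\mathbb E\Big[\prod_{a<b}e^{i\theta_{ab}W_{ab}}\Bigm|\mathbf B\Big]=\prod_{a<b}\exp\int(e^{i\theta_{ab}s}-1)\,\Pi_{B(v_a),B(v_b)}(ds)+o_{\mathbb P}(1).$$

*Proof.* Let $\Psi(z)=\int(1-e^{-zs})\,d\Pi$. Proposition 7 says that $\Phi'+\Psi'\Phi$ has negligible $L^1$ norm. Integrate $(e^\Psi\Phi)'$ from $\eta$ to $\eta-i\theta$. On this segment,
$$0\le\operatorname{Re}\Psi\le\eta\int s\,d\Pi+(2+\theta^2)\int\min(1,s^2)\,d\Pi=O_{\mathbb P}(1).$$
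Therefore $\Phi(\eta-i\theta)=e^{\Psi(\eta)-\Psi(\eta-i\theta)}\Phi(\eta)+o_{\mathbb P}(1)$. Both $\eta W$ and $\eta\int s\,d\Pi$ tend to zero in mean, so we may remove $\eta$. This splits off the pair $\{1,2\}$. Repeat for the other pairs. ∎

The mean of the compound Poisson law is about $1/\epsilon$, and we need it up to $o(1)$. Conservation of mass supplies this precision. Put
$$\mathsf p_j(T)=P_o(|X_\zeta|>j),\qquad\mathsf p(B)=\mathbb E[\mathsf p_R\mid B],\qquad\bar{\mathsf p}_j=\mathbb E[D\mathsf p_j]/\bar d.$$

**Lemma 9.** *If $\bar{\mathsf p}_R\ge1/2$ and $j\ge2R$, then, up to a negligible error,*
$$\sum_{i>j}\int s\,d\Pi^i=\frac{\bar{\mathsf p}_j}{\epsilon\,\bar{\mathsf p}_R^{\,2}}\,\mathsf p(B)\,\mathsf p(B').$$

*Proof.* By (4.1), the left side is the integral against $\alpha_B^R\otimes\alpha_{B'}^R$ of the symmetric kernel
$$\frac{\bar d}d\sum_{l\ge j-2R}d^l\,\mathbb E\Gamma_l(u,u').$$
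These measures live on $[0,1/\rho]$. When one variable is in that interval, (3.4) and (3.5) bound the $C^1$ norm in the other by $K^{O(1)}$. Also $\|\mathsf e\|_{C^1}\le K^{O(1)}$, and $\alpha_B^i(1)\le\rho/\epsilon$ for $i\ge r$.

Let $\bar\alpha=\mathbb E[D\alpha_B^R]/\bar d$. Since $\alpha_B^R=\alpha_B^r\mathcal L_1^r$, Lemma 6(b) shows that
$$\alpha_B^R(f)\bar\alpha(\mathsf e)-\alpha_B^R(\mathsf e)\bar\alpha(f)$$
is at most a negligible multiple of $\|f\|_{C^1}$. By (3.6), we may thus replace $\alpha_B^R$ by $(\mathsf p(B)/\bar{\mathsf p}_R)\bar\alpha$, and likewise for $B'$. By (4.2) and (3.1), the integral against $\bar\alpha\otimes\bar\alpha$ is
$$\frac N{n\bar d^{\,2}}\,\mathbb E\Big[D\sum_{|x|>j}\deg(x)g(o,x)\Big]=\frac{\bar{\mathsf p}_j}\epsilon.\qquad∎$$

## 5. Three estimates on the Galton–Watson tree

Here $d>1$ is fixed, so $dq<1$. In this section, all quantities are **without killing** unless marked by a superscript $\epsilon$. Put $V(u)=(1-u)^{-3}$ for $u<1$, and $V(1)=1$.

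**Lemma 10.** *For all $j$ and small $\epsilon$,*
$$d^j\,\mathbb E\big[(1+D_0)u_0\cdots u_jV(u_j)^2\big]\le C,\tag{5.1}$$
$$\mathbb E\Big[D\sum_{|x|=j}\deg(x)(g-g^\epsilon)(o,x);\ \mathcal I\Big]\le C(j+1)\sqrt\epsilon.\tag{5.2}$$

*Proof.* If $i$ is the last spine index with $S_i>0$, the recursion gives $(1-u_j)^{-1}\le j-i+1+1/S_i$. Bound $u_i\cdots u_j$ by $1$. By Lemma 5, this case contributes at most $C(j-i+1)^6(dq)^{j-i}$ to (5.1). The case with no such index contributes at most $C(dq)^j$. Summing proves (5.1).

For (5.2), use (3.3) and eliminate the attached trees. The two Green functions on the spine are then inverses of tridiagonal matrices, whose diagonals differ by at most $\delta_i=2\epsilon+S_i^\epsilon-S_i$. Hence
$$(g-g^\epsilon)(x_0,x_j)\le\sum_i\delta_i\,(u_0\cdots u_{i-1})(u'_j\cdots u'_{i+1})\,g(x_i,x_i)^2.$$
Here primes denote the recursion from the other end, and absent terms are omitted. We have
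$$1/g(x_i,x_i)=S_i+(1-u_{i-1})+(1-u'_{i+1}).$$
When the tree is infinite, one of these terms is positive. Thus
$$g(x_i,x_i)^2\le(1+S_i^{-2}\mathbf 1_{S_i>0})V(u_{i-1})V(u'_{i+1}).$$
The left part, the right part and the tree at $x_i$ are independent. By (5.1), each $i$ contributes at most
$$C\,\mathbb E\big[\delta_i(1+D_i)^2(1+S_i^{-2}\mathbf 1_{S_i>0})\big].$$
This is at most $C\sqrt\epsilon$, by Cauchy–Schwarz, (3.7), Lemma 5 and $\delta_i\le2(1+D_i)$. ∎

**Lemma 11.** *There is $a<\infty$ with the following property. For $\psi(T)\in L^a$, put $f_\psi(u)=\mathbb E[\psi(T)\frac{1-U}{1-uU}]$ and $\Xi_j=\sum_{|x|=j}\nu(x)\psi(T_x)$. Then*
$$\|\Xi_j-\mu(f_\psi)\mathbf 1_{\mathcal I}\|_2\le C\beta^j\|\psi\|_a.$$

*Proof.* We may assume $j\ge2$. Let $i=\lfloor j/2\rfloor$, and let $B_i$ consist of generations $0,\dots,i$. Lemma 5 gives $\|f_\psi\|_{C^1}\le C\|\psi\|_2$. By the Mecke formula and (3.6),
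$$\mathbb E[\Xi_j\mid B_i]=\alpha_{B_i}^i(\mathcal L_1^{j-i-1}f_\psi)=\mu(f_\psi)\mathbb P(\mathcal I\mid B_i)+O(\beta^j\|\psi\|_2).$$
Also $\|\mathbb P(\mathcal I\mid B_i)-\mathbf 1_{\mathcal I}\|_2^2\le(dq)^i$, which bounds the probability that $T$ is finite but reaches generation $i$.

For the conditional variance, write $\Xi_j=\sum_{|y|=i}\nu(y)\Xi_{j-i}(T_y)$ and resample one subtree $T_y$. Mark the new quantities by primes. The currents into the other subtrees all change in the same direction, so their total change is at most $|\nu(y)-\nu'(y)|$. With $M=\max_{|x|=j}|\psi(T_x)|$, we get
$$|\Xi_j-\Xi_j'|\le2\nu(y)M+2\nu'(y)M'.$$
The Efron–Stein inequality and $\sum_y\nu(y)^2\le1$ yield
$$\mathbb E\operatorname{Var}(\Xi_j\mid B_i)\le8\,\mathbb E\Big[M^2\sum_{|y|=i}\nu(y)^2\Big]\le8\|M\|_4^2\Big(\mathbb E\sum_{|y|=i}\nu(y)^2\Big)^{1/2}.$$
The last expectation is at most $d\,\mathbb E\sum_{|x|=i-1}a_x^2\le C\beta^i$. For $a\ge4$, $\|M\|_4\le d^{j/a}\|\psi\|_a$. Choose $a$ large. ∎

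**Proof of Theorem 1(a).** The chain rule gives
$$\mathcal H_{j+1}-\mathcal H_j=\sum_{|x|=j}\nu(x)\mathcal H_1(T_x).$$
If $T_x$ is infinite, then $g(o,x)=\nu(x)/S(T_x)$, and $g(o,\cdot)$ has the same value on the finite subtrees hanging from $x$. So for $j\ge1$,
$$\tau_j-\tau_{j-1}=\sum_{i=0}^j\sum_{|x|=j-i}\nu(x)\psi_i(T_x).$$
Here $\psi_i=0$ off $\mathcal I$. On $\mathcal I$, $\psi_0=(D+1)/S$, and for $i\ge1$, $S\psi_i$ is the total degree of the generation-$i$ vertices in the finite subtrees hanging from the root. These subtrees are subcritical Poisson trees, so $\|\psi_i\|_a\le C\beta^i$.

By Lemma 11, both increments converge exponentially fast in $L^2$. Their limits are $\bar{\mathcal H}\mathbf 1_{\mathcal I}$ and $\bar t\,\mathbf 1_{\mathcal I}$, for positive constants $\bar{\mathcal H}$ and $\bar t$. Thus, almost surely and in $L^2$,
$$\mathcal H_j-j\bar{\mathcal H}\mathbf 1_{\mathcal I}\to\xi^{\mathcal H},\qquad\tau_j-j\bar t\,\mathbf 1_{\mathcal I}\to\xi^\tau.\tag{5.3}$$
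Take $h=\bar{\mathcal H}/\bar t$ and $\xi=\xi^\tau-\xi^{\mathcal H}/h$. ∎

The last estimate is a renewal theorem with its constant term. For $u'<1$, define
$$M_{u,u'}(t)=\sum_{l\ge0}d^l\,\mathbb E\big[\Gamma_l(u,u');\ \Gamma_l(u,u')>e^{-t}\big].$$

**Lemma 12.** *There are a constant $A>0$, a continuous function $A_0$ on $[0,1]\times[0,1)$ with $|A_0|\le CV(u')$, and a bounded function $\delta$ with $\delta(t)\to0$ as $t\to\infty$, such that*
$$\big|M_{u,u'}(t)-A\,\mathsf e(u)\mathsf e(u')\,t_+-A_0(u,u')\big|\le\delta(t)V(u').$$

*Proof.* Write $M=M_{u,u'}$ and $V=V(u')$. The function $M$ is nondecreasing and vanishes for $t\le\log(1-u')$. For $\operatorname{Re}z>0$,
$$\widehat M(z):=\int e^{-zt}\,dM(t)=(I-\mathcal L_{1+z})^{-1}[J(\cdot,u')^{1+z}](u).$$
The operators depend analytically on $z$. The simple leading eigenvalue has derivative $\mu(\partial_z\mathcal L_{1+z}\mathsf e)|_{z=0}<0$ at zero. By Lemma 5, the resolvent is analytic near the closed right half-plane, except for a simple pole at $0$. Its residue is a positive multiple of $f\mapsto\mu(f)\mathsf e$.

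By symmetry in $u,u'$, the residue of $\widehat M$ has the form $A_1=A\,\mathsf e(u)\mathsf e(u')$. Write
$$\widehat M(z)=A_1/z+A_0+z\mathcal R(z).$$
For $|\operatorname{Re}z|\le1$, we have $\|J(\cdot,u')^{1+z}\|_{C^1}\le C(1+|z|)V$. Cauchy's estimates show that $A_0$, $\mathcal R$ and $\mathcal R'$ are $O(V)$, uniformly on compact subsets of $0\le\operatorname{Re}z\le1/2$. They also give continuity of $A_0$.

We follow the Ingham–Karamata argument [12], keeping track of uniformity. The function $\Delta(t)=M(t)-(A_1t+A_0)\mathbf 1_{t>0}$ has Laplace transform $\mathcal R$. It grows at most linearly, since $M(t)\le e\widehat M(1/t)$.

Let $\varphi$ be a Schwartz function with compactly supported Fourier transform. Apply Fourier inversion to $(e^{-\sigma\,\cdot}\Delta)*\varphi$, let $\sigma\downarrow0$, and integrate by parts. This gives
$$|\Delta*\varphi(t)|=\frac1{2\pi}\Big|\int\mathcal R(iy)\widehat\varphi(y)e^{iyt}dy\Big|\le\frac{C_\varphi V}{1+|t|}.\tag{5.4}$$

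Fix such a $\varphi\ge0$, with integral one and positive on $[-1,1]$. Applying (5.4) to $\varphi'$ gives $\int\varphi(t-s)\,dM(s)\le CV$, so
$$M(t+1)-M(t)\le CV.\tag{5.5}$$
Together with (5.4), this implies $|\Delta|\le CV$.

Finally put $\varphi_b(t)=b\varphi(bt)$. For large $b$ and $t>1$, monotonicity of $M$ gives
$$\Delta*\varphi_b(t-b^{-1/2})-CVb^{-1/2}\le\Delta(t)\le\Delta*\varphi_b(t+b^{-1/2})+CVb^{-1/2}.$$
Let $t\to\infty$ and then $b\to\infty$. By (5.4), $\Delta(t)/V\to0$ uniformly in $u,u'$. ∎

## 6. Proof of Theorem 1(b)

We return to the notation of Section 4. Work on the event that $B$ and $B'$ both reach depth $r$; otherwise $\Pi=0$. On this event, $1-\mathbb P(\mathcal I\mid B)$ is negligible. Below, "const" denotes a number depending only on $d$. For a function $F$ of the tree, write
$$\langle F\rangle=\mathbb E[F(T)\mid B]+\mathbb E[F(T')\mid B'].$$

By (4.2), the measures $\Pi^j$ with $j\le2R$ have total expected mass $n^{-1+o(1)}$. We may therefore replace $\Pi$ by $\Pi^>=\sum_{j>2R}\Pi^j$, represented by (4.1) with $i=R$.

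**Step 1: the mean.** On $\mathcal I$, we have $\mathsf p_j=1-\epsilon\sum_{|x|\le j}\deg(x)g(o,x)$. Finite trees reach depth $R$ with negligible probability. So (5.2) gives, for $j=R,2R$,
$$\mathbb E\big[(1+D)\,|\mathsf p_j-\mathbf 1_{\mathcal I}+\epsilon\tau_j|\big]=o(\epsilon).$$
Since $\mathbb E[D;\mathcal I]=\bar d$, (5.3) yields
$$\mathsf p(B)=1-\epsilon\big(R\bar t+\mathbb E[\xi^\tau\mid B]\big)+o_{\mathbb P}(\epsilon),\qquad\bar{\mathsf p}_j=1-\epsilon(j\bar t+\text{const})+o(\epsilon).$$
By Lemma 9,
$$\int s\,d\Pi^>=\epsilon^{-1}-2R\bar t-\langle\xi^\tau\rangle+\text{const}+o_{\mathbb P}(1).\tag{6.1}$$

**Step 2: removing the killing.** Define $\Pi^0$ like $\Pi^>$, but without killing and with the expectation restricted to both $T,T'$ being infinite. Let $\chi$ be Lipschitz with $|\chi(s)|\le Cs^2$. We claim that
$$\mathbb E\Big|\int\chi\,d\Pi^>-\int\chi\,d\Pi^0\Big|\to0.\tag{6.2}$$
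There are three contributions.

- Terms with $T$ or $T'$ finite contribute at most $K^{O(1)}(dq)^R$. This follows from $a_y\le1$ and the bounds in the proof of Lemma 9.
- The remaining terms with $j\le\log^2n$ contribute at most $C\sqrt\epsilon\log^4n$, by (4.2) and (5.2).
- For $j>\log^2n$, use $|\chi(s)|\le Cs^2$ and the fact that killing decreases $g$. Lemma 5 gives $d^l\mathbb E(\Gamma_l^0)^2\le C\beta^lV(u')$. By (5.1), the contribution is at most $Cn\beta^{\log^2n-2R}$.

All three tend to zero.

**Step 3: the Lévy measure.** In this step, tree quantities are without killing. For fixed $x>0$,
$$\int_{s>x}s\,d\Pi^0=\bar dd\;\mathbb E\Big[\sum_{y,y'}a_ya_{y'}\,M_{u_y,u_{y'}}\Big(\log\frac{Na_ya_{y'}}x\Big)\Bigm|B,B'\Big].\tag{6.3}$$
The sum is over $|y|=|y'|=R$ with $u_y,u_{y'}<1$.

We record four facts about $\alpha=\alpha_B^R$, which follow from (3.6), Lemma 5 and (5.1):

- its atom at $1$ has mean at most $d(dq)^R$, and so is negligible;
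- $1-\alpha(\mathsf e)$ is negligible;
- $\alpha=\alpha_B^r\mathcal L_1^r\to\mu$ weakly in probability;
- $\mathbb E\alpha(V^2)\le C$.

Insert Lemma 12 in (6.3). Terms with $\min(a_y,a_{y'})<n^{-1/4}$ contribute $O(n^{-c})$ in mean, with or without the positive part, because $d^R=n^{o(1)}$. For all other terms, the argument of $M$ tends to infinity uniformly. Hence the error term contributes $o_{\mathbb P}(1)$, and we may drop the positive part. By the last two facts, the $A_0$ term converges in probability to a constant.

To evaluate the terms $\log a_y$, note that a child added at $y$ receives the current $a_y(1-U)/(1-u_yU)$. The Mecke formula therefore gives
$$\mathbb E[\mathcal H_{R+1}\mid B]=-d\,\mathbb E\Big[\sum_{|y|=R}a_y\mathsf e(u_y)\log a_y\Bigm|B\Big]+\alpha(f_*),$$
where $f_*(u)=-\mathbb E\big[\frac{1-U}{1-uU}\log\frac{1-U}{1-uU}\big]$ is continuous. Finite trees do not affect the sum, since there $a_y=1$. With $\sigma=A\bar d/d$, (5.3) now gives
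$$\int_{s>x}s\,d\Pi^0=\sigma\Big(\log\frac nx-2R\bar{\mathcal H}-\langle\xi^{\mathcal H}\rangle\Big)+\text{const}+o_{\mathbb P}(1).\tag{6.4}$$

Taking differences in $x$ shows that $\Pi^0\to\sigma s^{-2}ds$ vaguely in probability. Moreover, (5.5) gives
$$\sup_{x>0}\int_{x<s\le2x}s\,d\Pi^0=O_{\mathbb P}(1).$$
This controls both very small and very large jumps. Consequently $\int\min(1,s^2)\,d\Pi^0=O_{\mathbb P}(1)$, and in probability
$$\int(e^{i\theta s}-1-i\theta s\mathbf 1_{s\le1})\,d\Pi^0\longrightarrow\log\mathbb Ee^{i\theta\sigma\Lambda}+i\theta\cdot\text{const}.\tag{6.5}$$

**Step 4: assembly.** By (6.2) with $\chi(s)=\min(1,s^2)$, Corollary 8 applies. Use (6.2) again with $\chi(s)=e^{i\theta s}-1-i\theta s$, and combine (6.1), (6.4) at $x=1$, and (6.5).

The events "$v_a\in\mathcal C$" and "$B(v_a)$ reaches depth $r$" differ with probability $o(1)$. Indeed, the first implies the second with high probability, and both probabilities tend to $1-q$. On the event that all $v_a\in\mathcal C$, Lemma 4 therefore gives
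$$Z_{v_av_b}=\sigma\log n+2R(\bar t-\sigma\bar{\mathcal H})+\langle\xi^\tau-\sigma\xi^{\mathcal H}\rangle+\kappa-\sigma\Lambda_{ab}^{(n)}.\tag{6.6}$$
Here the bracket refers to the balls at $v_a,v_b$, and $\kappa$ is a constant. Given $\mathbf B$, the joint characteristic function of the $\Lambda^{(n)}_{ab}$ converges in probability to that of independent Landau variables.

In particular, $Z_{v_1v_2}-\sigma\log n-2R(\bar t-\sigma\bar{\mathcal H})$ is tight. The entire argument also works with $r$ doubled, which changes none of $Z$, $\sigma$, $\bar t$, $\bar{\mathcal H}$. Since $R\to\infty$, we must have $\bar t=\sigma\bar{\mathcal H}$. Thus $\sigma=1/h$, and (6.6) is the formula in the theorem.

By martingale convergence, $\mathbb E[\xi\mid B]\to\xi$. This gives the joint limit with the variables $\xi_n(v_a)$. Finally, $|\mathcal C|/n\to1-q$ in probability, so conditioning fixed vertices to lie in $\mathcal C$ is asymptotically equivalent to sampling them uniformly from $\mathcal C$. ∎

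## 7. Proof of Theorem 2

Put $\lambda_j=d^j/n$. By the choice of $k$, $d^{-1/2}\le\lambda\le d^{1/2}$. With high probability, $w,v\in\mathcal C$.

**Counting paths.** We have
$$\mathbb EQ=(1+o(1))\lambda,\qquad\mathbb EQ(Q-1)\le(1+o(1))\lambda^2.\tag{7.1}$$
The first statement is immediate. For the second, condition on one path. Any other consists of segments of that path and $b\ge1$ detours. A prescribed pattern of detours of total length $l$ has expected count at most $d^l/n^b$.

For $b=1$ there are $k-l+1$ patterns, giving at most $\lambda(1+O(1/d))$ in total. For each $b\ge2$ there are at most $(k+1)^{3b}$ patterns, giving $o(\lambda)$ in total. This proves (7.1).

**Large degrees.** Suppose $d>\exp((\log n)^{2/3})$, so that $k\le(\log n)^{1/3}+1$. We use
$$Z_{wv}=\sum_{t\ge0}\Big(1-\frac{P^t(w,v)}{\pi(v)}\Big).$$
With high probability, all degrees are $d(1+O(\sqrt{\log n/d}))$. By (F2), the sum over $t>k$ has $L^2(\pi)$ norm in $w$ at most
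$$C\sqrt n\,(C/\sqrt d)^{k+1}\le C^{k+2}d^{-1/4}=o(1).$$
Also $\mathbb P(\operatorname{dist}(w,v)<k)\le\sum_{j<k}\lambda_j=o(1)$. So with high probability the terms $t<k$ equal $1$, and the term $t=k$ equals $1-(1+o(1))Q/\lambda$. This proves the formula.

If $\lambda$ has a finite positive limit and $k\ge2$, the same detour count for a fixed number of paths shows that every factorial moment of $Q$ is asymptotically Poisson. When $k=1$, such a limit means that $p$ has a positive limit. In that dense case $Q$ is the Bernoulli edge indicator of (1.1), and the Poisson assertion of the theorem is to be read for $k\ge2$, that is, for $p\to0$.

**Regime (D).** Now $k>2R$, $k/d\to0$ and $\epsilon k^2\to0$. On a spine of length $j\ge1$,
$$g(x_0,x_j)=\frac{u_0\cdots u_{j-1}}{S_j+\rho-u_{j-1}}.\tag{7.2}$$
Integrate out $S_j,\dots,S_0$ in turn. By (3.8) and (4.2), for $j>2r$,
$$\mathbb E\int s^i\,d\Pi^j=\lambda_j^{1-i}\rho^{-i(j+1)}e^{O((j+1)/d)},\qquad i=0,1,2.$$
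Consequently
$$\sum_{2r<j<k}\mathbb E\Pi^j(0,\infty)\to0,\qquad\sum_{j>k}\mathbb E\int s^2d\Pi^j\to0,\qquad\mathbb E\int(\lambda s-1)^2d\Pi^k=o(\lambda).\tag{7.3}$$
Moreover, $\Pi^k(0,\infty)/\lambda$ is the product of the two generation-$r$ sizes divided by $d^{2r}$. It tends to $1$ in $L^1$, since $d\to\infty$.

We next compute the mean contribution of lengths $j>k$. Since $\mathsf e\ge1-\mathbb EU$, (3.5) gives $\mathcal L_1^i1\le1+C/d$ for all $i$. Since $D\le S+\sum U_i$, the estimates preceding (3.8) give $\mathbb E[(D+1)/(S+\epsilon)]\le1+C/d$. Hence (7.2), or the Mecke formula when $i=0$, shows that
$$\mathbb E\Big[D\sum_{|x|=i}\deg(x)g(o,x)\Big]\le d+C.$$
Thus $\mathbb E[D(1-\mathsf p_j)]\le\epsilon(j+1)(d+C)$.

In the other direction, $1-\mathsf p_j\ge1-\rho^{-j-1}$ on every tree. So for $j\le k$,
$$\mathbb E\big[D\,|1-\mathsf p_j-\epsilon(j+1)|\big]=o(\epsilon d).$$
Since $D\ge d/2$ with high probability, Lemma 9 gives
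$$\sum_{j>k}\int s\,d\Pi^j=\epsilon^{-1}-(k+1)+o_{\mathbb P}(1).$$

Put $\Theta=W-\epsilon^{-1}+k+1$. By (7.3), Corollary 8 applies and yields
$$\mathbb Ee^{i\theta\Theta}=\exp\big(\lambda(e^{i\theta/\lambda}-1)\big)+o(1).\tag{7.4}$$
By Lemma 4, it remains to show that $\Theta-Q/\lambda\to0$ in probability. Pass to a subsequence on which $\lambda$ converges in $[0,\infty]$. If $\lambda\to0$, both variables tend to $0$. If $\lambda\to\infty$, both tend to $1$, by (7.1) and (7.4).

Suppose $\lambda\to\lambda_\infty\in(0,\infty)$, and put $W^*=W^{\{k\}}e^{-\eta W}\mathbf 1_{\mathcal D}$. Proposition 7 with $\Sigma=\{k\}$, together with (7.3), gives
$$\mathbb E[W^*e^{i\theta\Theta}]=e^{i\theta/\lambda}\,\mathbb Ee^{i\theta\Theta}+o(1).\tag{7.5}$$
In particular, $\mathbb EW^*\to1$.

Given that a path $\gamma$ of length $k$ is present, its average degree is $d+O(1)+O_{\mathbb P}(\sqrt{d/k})$. The arithmetic–geometric mean inequality and $k/d\to0$ give
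$$N\omega(\gamma)\ge N\prod_{x\in\gamma}(\rho\deg x)^{-1}\ge(1-o_{\mathbb P}(1))/\lambda.$$
Hence $W^*\ge Q/\lambda-o_{\mathbb P}(1)$. By (7.1), $Q/\lambda$ is uniformly integrable with mean tending to $1$. It follows that $\mathbb E|W^*-Q/\lambda|\to0$.

Let $(Q_\infty,X)$ be a subsequential limit of $(Q,\lambda\Theta)$. By (7.4), $X$ is Poisson($\lambda_\infty$). By (7.5),
$$\mathbb E[Q_\infty e^{itX}]=\lambda_\infty\mathbb Ee^{it(X+1)}=\mathbb E[Xe^{itX}].$$
So $\mathbb E[Q_\infty\mid X]=X$. Finally, (7.1) gives
$$\mathbb E(Q_\infty-X)^2=\mathbb EQ_\infty^2-\mathbb EX^2\le0.$$
Thus $Q_\infty=X$, which proves both the formula and the Poisson limit in regime (D). ∎
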